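\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Res{\operatorname{Res}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\mmu{\widehat\mu}
\newcommand\mXi{\widehat\Xi}
\newcommand\mpsi{\widehat\psi}
\newcommand\cN{\mathcal N}
\newcommand\cG{\mathcal G}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}
\newcommand\cE{\mathcal E}
\newcommand\sU{\mathsf U}
\newcommand\one{\mathbf 1}

\title[Asymptotic normality in Crump--Mode--Jagers processes]
{Necessary and sufficient conditions for asymptotic normality in
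Crump--Mode--Jagers processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a supercritical Crump--Mode--Jagers process with integer birth times and
growth rate $m^n$. Let $N_k$ be the number of children at age $k$, and
$\mmu(z)=\sum_k\E N_k\,z^k$. The known general fluctuation theorems require
$\mmu$ to be analytic across the critical circle $|z|=m^{-1/2}$. We remove this
requirement and prove the following.
\begin{enumerate}
\item With no moment assumptions beyond those of the law of large numbers, the
fluctuations are of order at most $m^{n/2}$ if and only if an explicit series
converges, and they are then asymptotically normal. For larger normalizations, a
Lindeberg condition is necessary and sufficient.
\item If $\sum_km^{-k}\E N_k^2<\infty$, then the age distribution is
asymptotically normal if and only if $\mmu(z)=1$ has no uncancelled root other
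than $1/m$ strictly inside the circle. Nothing is assumed on the circle itself.
The moment condition is sharp.
\item Roots inside the circle, even infinitely many, give oscillating terms, and
removing these leaves an asymptotically normal remainder.
\end{enumerate}
The results hold for random characteristics. We also prove a non-lattice limit
theorem with no condition on the roots on the critical line.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In a Crump--Mode--Jagers process, one ancestor is born at time $0$, and every
individual gives birth at the ages given by an independent copy of a point
process $\Xi$ on $[0,\infty)$; see \cite{Jagers}. In the supercritical case the
population grows exponentially and its age distribution converges
\cite{Nerman,Gatzouras}. We ask when the fluctuations around this limit are
Gaussian. Except in the last section, all births occur at integer times.

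Let $N_k$ be the number of children at age $k$, let $\mXi(z)=\sum_kN_kz^k$ and
$\mmu=\E\mXi$, and let $m>1$ solve $\mmu(1/m)=1$. Put $\rho:=m^{-1/2}$.
Janson \cite{Janson} assumed $\E\mXi(r)^2<\infty$ for some $r>\rho$, and found a
trichotomy governed by the roots of $\mmu(z)=1$ other than $1/m$. With no root in
$|z|\le\rho$, the fluctuations are normal with variance of order $m^n$. If the
smallest roots are simple and lie on $|z|=\rho$, they are normal with variance of
order $nm^n$. Roots in $|z|<\rho$ produce larger, oscillating fluctuations.

Iksanov, Kolesko and Meiners \cite{IKM} extended this to multiple roots and to
the non-lattice case, and gave an expansion down to the Gaussian term. In the
lattice case they assume
\begin{equation}\label{ikm}
\mmu(r)<\infty\text{ for some }r>\rho,\qquad
\E\Bigl(\sum_k\bigl(1+k^{k^*-1/2}\bigr)\rho^kN_k\Bigr)^2<\infty,
\end{equation}
where $k^*$ is the largest multiplicity of a root on $|z|=\rho$ (or $1/2$ if
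there is none). Kolesko, Ko{\l}odziejska and Meiners \cite{KKM} recently treated
finitely many types under the analogous assumptions. In these papers $\mmu$ is
analytic across the critical circle. Hence only finitely many roots matter, and
the variance of the Gaussian term is of order $n^km^n$ with $k$ an integer.

Our first two results (Theorems \ref{T1} and \ref{T2}) are necessary and
sufficient conditions, which assume no second moments. The main result
(Theorem \ref{T3}) says that if $\sum_km^{-k}\E N_k^2<\infty$, which is weaker
than the second condition in \eqref{ikm} alone, then the only obstruction to
asymptotic normality is a root in the \emph{open} disc $|z|<\rho$. The behaviour
of $\mmu$ at the circle affects only the normalization. The variance can exceed
$m^n$ by any positive real power of $n$, and even by a factor $e^{c\sqrt n}$.
Theorem \ref{T4} treats roots inside the disc, and Section \ref{Snon} the
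non-lattice case.

As in \cite{Janson,IKM}, we write the fluctuations as a martingale with one term
for each individual. Those papers estimate the terms by moving a contour, or a
spectral radius, past the critical circle. We use instead an inequality for
Taylor coefficients of quotients of Hardy space functions (Lemma \ref{Lkey}).
Its proof combines Beurling's theorem with a differentiation argument, similar
in spirit to the one by which Shkarin \cite{Shkarin} excludes weak
supercyclicity for operators commuting with the Volterra operator.

\begin{rem}
We consider a single type, and characteristics that vanish at negative ages; the
latter restriction is not made in \cite{IKM}. In the non-lattice case we prove
sufficiency only, and we do not treat singular intensities or infinitely many
roots to the right of the critical line.
\end{rem}

\section{Assumptions and main results}\label{Smain}

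Let $\mu_k:=\E N_k$, $k\ge0$, and write $\widehat a(z):=\sum_{k\ge0}a_kz^k$ for
any sequence $a$. Until Section \ref{Snon} we assume the following.
\begin{itemize}
\item[(A1)] $\mmu(1/m)=1$ for some $m>1$, with
$\beta:=\sum_kk\mu_km^{-k}\in(0,\infty)$ and $\gcd\{k:\mu_k>0\}=1$.
\item[(A2)] $\E\bigl[\mXi(1/m)\log_+\mXi(1/m)\bigr]<\infty$.
\end{itemize}
Extinction and births at age $0$ are allowed; (A1) implies $\mu_0<1$. Let $B_n$
be the number of births at time $n$, and $Z_n:=B_0+\dots+B_n$. Then
$m^{-n}B_n\to W$ in $L^1$, where $\E W=1/\beta$ (Lemma \ref{LW}). As is well
known, $W>0$ a.s.\ on survival.

A \emph{characteristic} is a sequence $\chi(k)$ of integrable real random
variables, with $\chi(k)=0$ for $k<0$. Each individual $i$ has a birth time
$\tau_i$ and a \emph{life} $\omega_i$, which is an independent copy of
$(\Xi,\chi)$. Put
\[
Y_n:=\sum_i\chi_i(n-\tau_i),\qquad M_n:=\E Y_n,\qquad \bar Y_n:=Y_n-M_n,
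\qquad f_k:=\E\chi(k).
\]
Our conditions are expressed by the centred variables
\begin{equation}\label{psi}
\psi(k):=\chi(k)+\sum_jN_jM_{k-j}-M_k,
\end{equation}
which depend on one life only. Since $\widehat M=\widehat f/(1-\mmu)$, we have,
as formal power series,
\begin{equation}\label{mpsi}
\mpsi=\widehat\chi-\widehat f+\widehat f\,\frac{\mXi-\mmu}{1-\mmu}.
\end{equation}
We exclude the case $\psi\equiv0$, in which every $Y_n$ is deterministic. The
main example is the age distribution studied in \cite{Janson}:
\begin{equation}\label{X}
X_{n,k}:=Z_{n-k}-m^{-k}Z_n,\qquad\text{with}\quad
\mpsi(z)=\frac{z^k-m^{-k}}{1-z}\cdot\frac{\mXi(z)-\mmu(z)}{1-\mmu(z)}.
\end{equation}

Let $\cN$ be standard normal and independent of the process. We say that
$V_n\to\sigma\sqrt W\cN$ \emph{stably} if
$\E[e^{\ii\theta V_n};A]\to\E[e^{-\theta^2\sigma^2W/2};A]$ for all real $\theta$
and all events $A$. Conditionally on survival, $V_n/\sqrt{m^{-n}Z_n}$ then
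converges in distribution, mixing, to $N(0,\frac{m-1}m\sigma^2)$.

\begin{thm}\label{T1}
The following are equivalent.
\begin{itemize}
\item[(i)] $m^{-n/2}(Y_n-a_n)$ is tight for some constants $a_n$.
\item[(ii)] $\sigma^2:=\sum_{k\ge0}m^{-k}\E\psi(k)^2<\infty$.
\item[(iii)] $m^{-n/2}\bar Y_n\to c\sqrt W\cN$ stably, for some constant $c\ge0$.
\end{itemize}
When they hold, $c=\sigma$.
\end{thm}

Condition (ii) says that $\mpsi$ belongs to the $L^2$-valued Hardy space $H^2$ of
the disc $|z|<\rho$, and $\sigma^2$ is then the mean of $\E|\mpsi|^2$ over the
circle. If (ii) holds for $X_{n,1}$, then by \eqref{X} it holds for all linear
combinations of the $X_{n,k}$. These therefore converge jointly, and
$\frac{m-1}m\sigma^2$ is the variance integral of \cite[Theorem 2.1]{Janson}.

We turn to larger normalizations. Call $Y_n$ \emph{asymptotically normal} if
there are constants $a_n$ and $t_n>0$ such that
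\begin{equation}\label{an}
t_{n+1}/t_n\to\sqrt m\qquad\text{and}\qquad
(Y_n-a_n)/t_n\to\sqrt W\cN\text{ in distribution}.
\end{equation}
The first requirement plays the role of Feller's negligibility condition. Let
$\Phi(x):=\min(x^2,|x|)$ and
\[
Q_n(s):=\sum_{j=0}^nm^j\E\Phi\bigl(\psi(n-j)/s\bigr).
\]
For large $n$, define $s_n=m^{n/2}b_n$ by $Q_n(s_n)=1$. We show in
Lemma \ref{Lb} that $b_n\uparrow\sigma\le\infty$ and
\begin{equation}\label{bn}
\frac14\sum_{k\le n}m^{-k}\bigl(\E|\psi(k)|\bigr)^2\le b_n^2\le
\sum_{k\le n}m^{-k}\E\psi(k)^2 .
\end{equation}

\begin{thm}\label{T2}
$Y_n$ is asymptotically normal if and only if, for every $\eps>0$,
\begin{equation}\tag{L}
\sum_{j=0}^nm^j\E\bigl[|\psi(n-j)|;\,|\psi(n-j)|>\eps s_n\bigr]=o(s_n).
\end{equation}
In that case $t_n\sim s_n$ in \eqref{an}, and $\bar Y_n/s_n\to\sqrt W\cN$ stably.
\end{thm}

The next two theorems use the following moment condition. For $X_{n,k}$ it is a
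condition on the $N_k$ only.
\begin{itemize}
\item[(B)] $\sum_km^{-k}\bigl(\E N_k^2+\E\chi(k)^2\bigr)<\infty$.
\end{itemize}
Under (B), \eqref{mpsi} is an $L^2$-valued meromorphic function in $|z|<\rho$.
Let $\Gamma$ be its set of poles there; each is a root of $\mmu(z)=1$. For
$X_{n,1}$, a root $\gamma\ne1/m$ in this disc belongs to $\Gamma$ unless it is
\emph{cancelled}, meaning that $\mXi-\mmu$ a.s.\ vanishes at $\gamma$ to at least
the order of the root.

\begin{thm}\label{T3}
Assume \textup{(B)}. Then $Y_n$ is asymptotically normal if and only if\/
$\Gamma=\emptyset$, and in that case $b_n\le e^{C\sqrt n}$.

In particular, if\/ $\Xi$ is not deterministic, $\sum_km^{-k}\E N_k^2<\infty$,
and $1/m$ is the only root of $\mmu(z)=1$ in $|z|<m^{-1/2}$, then $X_{n,k}$ is
asymptotically normal for every $k\ge1$.
\end{thm}

\begin{thm}\label{T4}
Assume \textup{(B)} and $\Gamma\neq\emptyset$. For each $\gamma\in\Gamma$, of
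order $d$, there is a random polynomial $P_\gamma$ of degree at most $d-1$, with
centred coefficients in $L^2$ and a non-degenerate coefficient of degree $d-1$,
such that
\[
Y_n^{[r]}:=\bar Y_n-\sum_{\gamma\in\Gamma,\ |\gamma|<r}P_\gamma(n)\gamma^{-n}
\]
has the following properties.
\begin{itemize}
\item[(i)] If $r<\rho$ and no pole has modulus $r$, then $Y_n^{[r]}=o(r^{-n})$
a.s.\ and in $L^2$.
\item[(ii)] If\/ $\Gamma$ is finite, then $Y_n^{[\rho]}/t_n\to\sqrt W\cN$ stably
for some $t_n=m^{n/2}e^{O(\sqrt n)}$.
\item[(iii)] If\/ $\Gamma$ is infinite, then $Y_n^{[r_n]}/t_n\to\sqrt W\cN$
stably for some $r_n\uparrow\rho$ and $t_n>0$.
\end{itemize}
\end{thm}

Under the assumptions of \cite{IKM}, $\Gamma$ is finite, and Theorems \ref{T3}
and \ref{T4}(ii) reduce essentially to the lattice theorem proved there.

In the examples, $Y_n=X_{n,1}$ and the $N_k$ are independent. Put
$d_k:=m^{-k/2}M_k$ and $y_k:=m^{-k/2}\psi(k)$. Then
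\begin{equation}\label{yk}
y_k=\sum_jd_{k-j}m^{-j/2}(N_j-\mu_j),\qquad
\E y_k^2=\sum_jd_{k-j}^2m^{-j}\Var N_j .
\end{equation}

\begin{ex}[Late births]\label{E1}
If the $N_k$ are Poisson, then \eqref{yk} and (A1) give $\sigma^2=\sum_kd_k^2$.
Take $\mu_0=0$ and $\mu_k=(m-\vartheta)\vartheta^{k-1}$ for $k\ge1$, where
$0<\vartheta<m$. Then $\widehat M(z)=-(1-\vartheta z)/(m(1-z))$, so $M_n$ is
bounded. Thus Theorem \ref{T1} applies for every $\vartheta$, although
$\mmu(\rho)=\infty$ when $\vartheta\ge\sqrt m$.
\end{ex}

\begin{ex}[New normalizations]\label{E2}
Let $G=\sum G_kz^k$ have no zero in the unit disc, with $G_0=1$ and
$0<G_k\asymp(k+1)^{-3/4}$. For large $m$, the equation
$1-\mmu(z)=(1-mz)G(z/\rho)$ defines positive numbers
\[
\mu_k=m^{k/2}(\sqrt m\,G_{k-1}-G_k)\asymp m^{k/2}k^{-3/4},\qquad k\ge1.
\]
Let the $N_k$ be Poisson with these means. Then (B) holds and
$\Gamma=\emptyset$, so Theorem \ref{T3} applies. Since $\inf_{k\ge1}\mu_k>0$, we
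have $\E y_k^4\le C(\E y_k^2)^2$, and hence $(\E|y_k|)^2\ge c\E y_k^2$. By
\eqref{bn} and \eqref{yk},
\[
c\sum_{k<n}d_k^2\le b_n^2\le\sum_{k\le n}d_k^2,\qquad\text{where}\quad
\widehat d(z)=\frac{-1}{m(1-\rho z)G(z)}.
\]

(a) Take $G(z)=(1+z)^a(1-z)^{-1/4}$ with $a>0$, so that $-\rho$ is a root of
order $a$. For $a\le1$ the coefficients are positive, because $G_1=a+\frac14$,
$2G_2=a^2-\frac a2+\frac5{16}$ and
\[
(k+1)G_{k+1}=(a+\tfrac14)G_k+(k-\tfrac34-a)G_{k-1}.
\]
Multiplying by powers of $1+z$ gives positivity for all $a$. Singularity analysis
\cite[Chapter VI]{FS} gives $G_k\sim ck^{-3/4}$ and $|d_k|\sim c'k^{a-1}$. Hence
$b_n^2$ is of order $1$, $\log n$ or $n^{2a-1}$ according as $a<\frac12$,
$a=\frac12$ or $a>\frac12$.

(b) Take $G(z)=(1+z)^5(1-z)^{-1/4}e^{cz/(1+z)}$ with $c>0$ small. The function
$(1+z)^5(e^{cz/(1+z)}-1)$ has $C^2$ norm $O(c)$ on the closed disc, so its
coefficients are $O(c(k+1)^{-2})$. Thus $G_k$ differs by $O(c(k+1)^{-3/4})$ from
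its value in (a) with $a=5$, and $G$ is admissible. As
$|\widehat d(-r)|\ge c'e^{cr/(1-r)}$ for $0<r<1$, we cannot have
$b_n=e^{o(\sqrt n)}$. The bound in Theorem \ref{T3} is therefore best possible.
\end{ex}

\begin{ex}[Sharpness of (B)]\label{E3}
Let $0<\eps_k\to0$. We construct a process with
$\sum_k\eps_km^{-k}\E N_k^2<\infty$ and no root but $1/m$ in $|z|\le\rho$, for
which $X_{n,1}$ is not asymptotically normal. Put $m=4$ and $l_i=2i+4$ for
$i\ge1$. Choose $k_1\ge2$ and $k_{i+1}>n_i:=k_i+l_i$ with $\eps_{k_i}\le8^{-i}$.
Let $N_{k_i}$ equal $K_i:=2^{n_i+i}$ with probability $4^{-l_i}$, and $0$
otherwise. Let $N_1$ be Poisson with the mean that makes $\mmu(1/4)=1$, and let
all other $N_k$ vanish.

Then $4^{-k_i}\E N_{k_i}^2=4^i$, which gives the moment condition and (A2). Also
$\sum_i2^{-k_i}\mu_{k_i}=1/16$ and $\mu_1\ge15/4$, so by Rouch\'e's theorem $1/4$
is the only root in $|z|\le1/2$. Hence $\widehat d$ is bounded in the unit disc,
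and \eqref{bn} and \eqref{yk} give $s_{n_i}\le CK_i$. But $\psi(k_i)$ is the sum
of $-N_{k_i}/4$ and an independent variable, so
$\PP(|\psi(k_i)|\ge K_i/8)\ge4^{-l_i}$. For $n=n_i$ and small $\eps$, the term
$j=l_i$ in (L) is thus at least $K_i/8$, and (L) fails.
\end{ex}

\subsection{More notation}
The letters $c$ and $C$ stand for positive constants that do not depend on the
time and may vary between formulas. We write $\|X\|_{L^2}=(\E|X|^2)^{1/2}$.

\section{Preliminaries}\label{Sprel}

Let $u_n:=\E B_n$, so that $\widehat u=1/(1-\mmu)$. The renewal theorem gives
$m^{-n}u_n\to1/\beta$. Number the individuals $1,2,\dots$ by birth time, with
parents before children, and let $\cG_i:=\sigma(\omega_1,\dots,\omega_i)$. Then
$\tau_i$ is $\cG_{i-1}$-measurable, while $\omega_i$ is independent of
$\cG_{i-1}$. If there is no $i$th individual, terms with index $i$ are omitted.

By an \emph{array} $\zeta$ we mean centred functions $\zeta(j)$, $j\ge0$, of one
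life. Put
\begin{gather*}
S(\zeta):=\sum_i\zeta_i(\tau_i),\qquad
Q(\zeta):=\sum_jm^j\E\Phi(\zeta(j)),\\
L_\eps(\zeta):=\sum_jm^j\E\bigl[|\zeta(j)|;\,|\zeta(j)|>\eps\bigr].
\end{gather*}
The terms of $S(\zeta)$ are martingale differences. Split $\zeta$ according to
whether $|\zeta|\le1$, centre both parts, and estimate them in $L^2$ and $L^1$
respectively, using $u_j\le Cm^j$. This shows that if $Q(\zeta)<\infty$, then the
series converges a.s.\ and in $L^1$, and
\begin{equation}\label{S}
\E|S(\zeta)|\le C\bigl(Q(\zeta)+Q(\zeta)^{1/2}\bigr),\qquad
\E|S(\zeta)|^2=\sum_ju_j\E|\zeta(j)|^2\le\infty .
\end{equation}
Every individual but the ancestor is the child of exactly one individual. Hence,
when \eqref{psi} is summed over the population, all terms involving $M$ cancel
except $-M_n$, and
\begin{equation}\label{rep}
\bar Y_n=S\bigl(\psi(n-\cdot)\bigr).
\end{equation}

The law of large numbers below is classical \cite{Nerman,Gatzouras}; we include a
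short proof of the form we need.

\begin{lem}\label{LW}
In $L^1$,
\[
m^{-n}B_n\to W:=\beta^{-1}\Bigl(1+\sum_im^{-\tau_i}\bigl(\mXi_i(1/m)-1\bigr)\Bigr).
\]
Moreover, $W=\sum_xm^{-\tau_x}W^{(x)}$, where $x$ ranges over the children of the
ancestor and $W^{(x)}$ is the limit for the process started by $x$.
\end{lem}

\begin{proof}
By \eqref{rep} with $\chi=\one_{\{0\}}$, we have
$m^{-n}(B_n-u_n)=S(\zeta_n)$, where
$\zeta_n(j)=m^{-n}\sum_k(N_k-\mu_k)u_{n-j-k}$. This converges a.s.\ to
$\zeta(j):=\beta^{-1}m^{-j}(\mXi(1/m)-1)$, and it is bounded by $Cm^{-j}V$ with
$V:=\mXi(1/m)+1$. Since $\sum_jm^j\Phi(m^{-j}V)\le CV(1+\log V)$, (A2) and
dominated convergence give $Q(\zeta_n-\zeta)\to0$. Now use \eqref{S}. The last
claim is the $L^1$ limit of $m^{-n}B_n=m^{-n}\sum_xB^{(x)}_{n-\tau_x}$, $n\ge1$.
\end{proof}

The next proof uses the standard exponential martingale, as in
\cite[Chapter VIII]{JS}.

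\begin{lem}\label{Lacc}
Let $\zeta_n$ be real arrays with $\sup_nQ(\zeta_n)<\infty$ and
$\E|\zeta_n(j)|\to0$ for each $j$. Put
$\kappa_n(\theta):=\sum_jm^j(\E e^{\ii\theta\zeta_n(j)}-1)$. Then, for every real
$\theta$ and every event $A$,
\[
\E\bigl[e^{\ii\theta S(\zeta_n)};A\bigr]-\E\bigl[e^{W\kappa_n(\theta)};A\bigr]\to0.
\]
\end{lem}

\begin{proof}
Fix $\theta$, and let $q_n(j):=\E\Phi(\zeta_n(j))$ and
$\varphi_n(j):=\E e^{\ii\theta\zeta_n(j)}$. As $\zeta_n(j)$ is centred,
$|\varphi_n(j)-1|\le Cq_n(j)$. The assumptions give $\sup_jq_n(j)\to0$, so we may
suppose that $|\varphi_n(j)-1|\le1/2$. The sum $T_n:=\sum_iq_n(\tau_i)$ has
bounded mean. By Lemma \ref{LW},
\begin{equation}\label{lln}
\E\Bigl|\sum_i\bigl(\varphi_n(\tau_i)-1\bigr)-W\kappa_n(\theta)\Bigr|
\le C\sum_jm^jq_n(j)\E|m^{-j}B_j-W|\to0 .
\end{equation}
The numbers $\kappa_n(\theta)$ are bounded and have real part at most $0$. Passing
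to a subsequence, we may assume that they converge to some $\kappa$. Then
$\Pi_n:=\prod_i\varphi_n(\tau_i)\to e^{W\kappa}$ in probability.

Fix $K$. Let $\cE_{n,i}$ be the product of
$e^{\ii\theta\zeta_{n,l}(\tau_l)}/\varphi_n(\tau_l)$ over those $l\le i$ for which
$q_n(\tau_1)+\dots+q_n(\tau_l)\le K$. This is a $(\cG_i)$-martingale bounded by
$e^{CK}$. For fixed $i$, $\E(\cE_{n,\infty}\mid\cG_i)=\cE_{n,i}\to1$ in
probability. Hence $\cE_{n,\infty}\to1$ weakly in $L^2$, and so
$\E[\cE_{n,\infty}\Pi_n;A]\to\E[e^{W\kappa};A]$. Finally,
$|\cE_{n,\infty}\Pi_n|\le1$, and $\cE_{n,\infty}\Pi_n=e^{\ii\theta S(\zeta_n)}$
unless $T_n>K$. This event has probability at most $C/K$. Let $K\to\infty$.
\end{proof}

For $0<\eps\le1$, Taylor's formula gives
\[
\bigl|e^{\ii\theta x}-1-\ii\theta x+\tfrac12\theta^2\Phi(x)\bigr|
\le C_\theta\bigl(\eps\Phi(x)+|x|\one\{|x|>\eps\}\bigr),
\]
and thus
\begin{equation}\label{taylor}
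\bigl|\kappa_n(\theta)+\tfrac12\theta^2Q(\zeta_n)\bigr|
\le C_\theta\bigl(\eps Q(\zeta_n)+L_\eps(\zeta_n)\bigr).
\end{equation}

\begin{lem}\label{Lclt}
\textup{(i)} If $\zeta_n$ are real arrays with $Q(\zeta_n)\to\sigma^2<\infty$ and
$L_\eps(\zeta_n)\to0$ for every $\eps>0$, then $S(\zeta_n)\to\sigma\sqrt W\cN$
stably.

\textup{(ii)} If $\psi(k)$, $k\in\mathbb Z$, are centred real functions of one
life with $\sigma^2:=\sum_km^{-k}\E\psi(k)^2<\infty$, then
$m^{-n/2}S(\psi(n-\cdot))\to\sigma\sqrt W\cN$ stably.
\end{lem}

\begin{proof}
(i) We have $\E|\zeta_n(j)|\le\eps+L_\eps(\zeta_n)$. Apply Lemma \ref{Lacc} and
\eqref{taylor}.

(ii) Let $y_k:=m^{-k/2}\psi(k)$ and $\zeta_n(j):=m^{-j/2}y_{n-j}$. By dominated
convergence,
\begin{gather*}
Q(\zeta_n)=\sum_{k\le n}\E\min\bigl(y_k^2,m^{(n-k)/2}|y_k|\bigr)\to\sigma^2,\\
L_\eps(\zeta_n)\le\eps^{-1}\sum_{k\le n}\E\bigl[y_k^2;|y_k|>\eps m^{(n-k)/2}\bigr]\to0 .
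\end{gather*}
Hence (i) applies.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{Snec}

The key to necessity is that $Y_{k+l}$ contains about $m^l$ independent copies of
$Y_k$. Let $Y_k^{\mathrm s}$ be the difference of two independent copies of $Y_k$.

\begin{lem}\label{Ltight}
If $(Y_n-a_n)/t_n$ is tight, then
\[
\E\min\bigl((Y_k^{\mathrm s}/t_{k+l})^2,1\bigr)\le Cm^{-l},\qquad k,l\ge0.
\]
\end{lem}

\begin{proof}
It suffices to consider large $l$. Let $B_l'$ be the number of individuals born at
time $l$ to parents born earlier. Then $\E(B_l\mid B_l')=B'_l/(1-\mu_0)$. By
Markov's inequality and Lemma \ref{LW}, there are $c,p>0$ such that
$\PP(B_l'\ge cm^l)\ge p$ for large $l$.

Condition on all lives except those of these $B'_l$ individuals and their
descendants. Then $Y_{k+l}$ is a constant plus $B_l'$ independent copies of $Y_k$.
Put $\phi(\theta):=|\E e^{\ii\theta Y_k/t_{k+l}}|$. By tightness there is
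$\theta_0>0$, independent of $k$ and $l$, such that for $|\theta|\le\theta_0$
\[
1-p/2\le\bigl|\E e^{\ii\theta Y_{k+l}/t_{k+l}}\bigr|\le\E\phi(\theta)^{B_l'}
\le1-p+p\,\phi(\theta)^{cm^l}.
\]
Thus $\phi(\theta)^{cm^l}\ge1/2$, and
\[
\E\bigl(1-\cos(\theta Y_k^{\mathrm s}/t_{k+l})\bigr)=1-\phi(\theta)^2\le Cm^{-l}.
\]
Integrate over $0\le\theta\le\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{rep} and Lemma \ref{Lclt}(ii), (ii) implies (iii) with $c=\sigma$.
Clearly (iii) implies (i). Assume (i). Lemma \ref{Ltight} gives
$\E\min(m^{-k}(Y_k^{\mathrm s})^2,m^l)\le C$, and letting $l\to\infty$ we get
$\Var Y_k\le Cm^k$. By \eqref{S} and \eqref{rep},
\[
\sum_{k\le n}m^{k-n}u_{n-k}\cdot m^{-k}\E\psi(k)^2\le C .
\]
Fatou's lemma now gives $\sigma^2\le C\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We use the following observation. If $\zeta_n=\psi(n-\cdot)/t_n$ satisfies
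$Q(\zeta_n)\to1$ and $L_\eps(\zeta_n)\to0$ for all $\eps>0$, then
\begin{equation}\label{scale}
Q_n(at_n)\to a^{-2}\qquad\text{for every }a>0 .
\end{equation}
Indeed, $|\Phi(x/a)-a^{-2}\Phi(x)|\le C_a|x|\one\{|x|>\min(a,1)\}$.

Suppose that (L) holds. Lemma \ref{Lclt}(i) gives the stable convergence.
Furthermore,
\[
1=Q_{n+1}(s_{n+1})=mQ_n(s_{n+1})+\E\Phi\bigl(\psi(n+1)/s_{n+1}\bigr),
\]
and the last term tends to $0$ by (L). Since $Q_n$ is decreasing, \eqref{scale}
with $t_n=s_n$ yields $s_{n+1}/s_n\to\sqrt m$. Thus \eqref{an} holds.

Conversely, assume \eqref{an}, and put $\zeta_n:=\psi(n-\cdot)/t_n$.

\emph{Step 1: moments.} Let $\Psi(x):=\min(x^2,|x|^{3/2})\ge\Phi(x)$. We have
$t_n\to\infty$ and $t_{n+h}/t_n\le Cm^{3h/5}$ for all $n,h\ge0$. For $n=k+l$,
Lemma \ref{Ltight} gives $\PP(|Y_k^{\mathrm s}|>t_{n+h})\le Cm^{-l-h}$, and hence
\[
\E\Psi(Y_k^{\mathrm s}/t_n)\le Cm^{-l}+\sum_{h\ge0}(t_{n+h+1}/t_n)^{3/2}
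\PP(|Y_k^{\mathrm s}|>t_{n+h})\le Cm^{-l}.
\]
The function $\Psi$ is within constant factors of the convex function
$(1+x^2)^{3/4}-1$. Also, $\bar Y_k$ is a conditional expectation of
$Y_k^{\mathrm s}$, and $\psi_1(k)=\E(\bar Y_k\mid\cG_1)$. By Jensen's inequality,
\begin{equation}\label{Psi}
\E\Psi(\bar Y_{n-j}/t_n)+\E\Psi(\zeta_n(j))\le Cm^{-j},\qquad 0\le j\le n.
\end{equation}
In particular, $\bar Y_n/t_n$ is bounded in $L^{3/2}$. Therefore $(M_n-a_n)/t_n$
is bounded and $(Y_n-a_n)/t_n$ is uniformly integrable. Its mean tends to $0$, so
we may take $a_n=M_n$.

\emph{Step 2: single individuals are negligible.} Summing over the children $x$ of
the ancestor, we have $\bar Y_n=\psi_1(n)+\sum_x\bar Y^{(x)}_{n-\tau_x}$. Thus
\[
\E e^{\ii\theta\bar Y_n/t_n}
=\E\Bigl[e^{\ii\theta\psi(n)/t_n}\prod_j\phi_{n,j}^{N_j}\Bigr],\qquad
\phi_{n,j}:=\E e^{\ii\theta\bar Y_{n-j}/t_n}.
\]
By \eqref{an}, $\phi_{n,j}\to\E e^{-\theta^2m^{-j}W/2}$, and by \eqref{Psi},
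$|\phi_{n,j}-1|\le Cm^{-j}$. Since $\sum_jN_jm^{-j}<\infty$ a.s., the product
converges a.s. By Lemma \ref{LW} its limit is
$\Pi:=\E(e^{-\theta^2W/2}\mid\cG_1)>0$. The left-hand side tends to $\E\Pi$, so
\[
\E\bigl[\bigl(1-\cos(\theta\psi(n)/t_n)\bigr)\Pi\bigr]\to0 .
\]
As $\theta$ is arbitrary, $\psi(n)/t_n\to0$ in probability, and by \eqref{Psi}
also in $L^1$. Hence $\E|\zeta_n(j)|\to0$ for each $j$.

\emph{Step 3: $H_n:=\sum_jm^j\E\Psi(\zeta_n(j))$ is bounded.} Let
$V:=\sum_i\zeta_{n,i}(\tau_i)^2$. Burkholder's inequality
\cite[Theorem 2.10]{HH} gives $\E V^{3/4}\le C\E|\bar Y_n/t_n|^{3/2}\le C$. The
increasing process $\sum_{l\le i}\Psi(\zeta_{n,l}(\tau_l))$ is bounded by $V$, and
its increments are bounded by $V^{3/4}$. Its compensator has terminal value
$A_n:=\sum_jB_j\E\Psi(\zeta_n(j))$. Stopping when the process first exceeds $a$,
as in Lenglart's inequality, we get
\[
\PP(A_n>K)\le\PP(V>a)+(a+C)/K\le Ca^{-3/4}+(a+C)/K .
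\]
So $A_n$ is tight. The terms of $H_n$ are uniformly bounded, by \eqref{Psi}. If
$H_n\to\infty$ along a subsequence, then Lemma \ref{LW} gives $A_n/H_n\to W$ in
$L^1$ along it, which contradicts tightness.

\emph{Step 4: the Lindeberg condition.} By Steps 2 and 3, Lemma \ref{Lacc}
applies. Thus $F(\kappa_n(\theta))\to F(-\theta^2/2)$, where $F(z):=\E e^{zW}$.
The function $F$ is $C^1$ on $\Re z\le0$, with $F'(0)>0$, so
$|F(z)-F(z')|\ge c|z-z'|$ near $0$ in that half-plane. Since
$|\kappa_n(\theta)|\le C|\theta|$ for $|\theta|\le1$, there is $\theta_0>0$ such
that $\kappa_n(\theta)\to-\theta^2/2$ for $|\theta|\le2\theta_0$. For
$|\theta|\le\theta_0$ we obtain, boundedly,
\[
2\sum_jm^j\E\bigl(1-\cos\theta\zeta_n(j)\bigr)^2
=\Re\kappa_n(2\theta)-4\Re\kappa_n(\theta)\to0 .
\]
Integration over $\theta$ gives $\sum_jm^j\PP(|\zeta_n(j)|>\eps)\to0$. By
H\"older's inequality and Step 3, $L_\eps(\zeta_n)\to0$. Now \eqref{taylor} gives
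$Q(\zeta_n)\to1$, and \eqref{scale} gives $s_n\sim t_n$. Hence (L) holds.
\end{proof}

\section{An inequality for Taylor coefficients}\label{Skey}

Let $H^2$ and $H^\infty$ be the Hardy spaces of the unit disc, with norms
$\|\cdot\|$ and $\|\cdot\|_\infty$. Beurling's theorem states that every non-zero
closed subspace of $H^2$ invariant under multiplication by $z$ equals $IH^2$ for
some inner function $I$; see \cite[Chapter 7]{Duren}. For a power series
$F=\sum F_kz^k$, put $\|F\|_{[n]}:=(\sum_{k\le n}|F_k|^2)^{1/2}$ and
$\partial F:=zF'$. Then
\begin{equation}\label{facts}
|(FG)_n|\le\|F\|_{[n]}\|G\|_{[n]},\qquad
\|\phi F\|_{[n]}\le\|\phi\|_\infty\|F\|_{[n]}.
\end{equation}
If $F\in H^2$, then $n^{-1}\|\partial F\|_{[n]}$ is at most $\|F\|$ and tends
to $0$.

The next lemma says that the $n$th coefficient of an analytic quotient is small
compared with the first $n$ coefficients together.

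\begin{lem}\label{Lkey}
Let $y=\sum y_kz^k$ be an $L^2$-valued analytic function in the unit disc. Suppose
that $gy=\eta$, where $0\ne g\in H^\infty$ and $\eta$ is a random element of $H^2$
with $\E\|\eta\|^2<\infty$. Put $\lambda_n^2:=\sum_{k\le n}(\E|y_k|)^2$. Then
$\E\|y\|_{[n]}^2\le e^{C\sqrt n}$ for $n\ge1$, and there are random variables
$0\le R_0\le R_1\le\cdots$ with the following properties.
\begin{itemize}
\item[(i)] For every $\delta>0$ there is a constant $C_\delta$ such that a.s.
\[
|y_n|\le\delta\|y\|_{[n]}+C_\delta R_n,\qquad n\ge0 .
\]
\item[(ii)] $\|R_n\|_{L^2}=o(b_n)$ whenever $b_n\to\infty$ and $\lambda_n=O(b_n)$.
\end{itemize}
\end{lem}

\begin{proof}
We first remove common factors. Let $\cJ$ be the smallest closed subspace of
$H^2$ that is invariant under multiplication by $z$ and contains $g$ and
$\E[a\eta]$ for all bounded random variables $a$. Then $\cJ=IH^2$ with $I$ inner.
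If $F\perp\cJ$, then $\langle\eta,F\rangle=0$ a.s., so by separability
$\eta\in IH^2$ a.s. Dividing $g$ and $\eta$ by $I$ preserves the hypotheses, so we
may assume that $\cJ=H^2$.

Now $g$ has no zero in the disc, since at a zero $\eta=gy$ would vanish too, and
so would every function in $\cJ$. Harnack's inequality gives
$|g(z)|\ge e^{-C/(1-|z|)}$. Put $U:=\|\eta\|$. Then
$r^{2n}\|y\|_{[n]}^2\le e^{C/(1-r)}U^2$ for $0<r<1$, and $r=1-1/(2\sqrt n)$ gives
the first claim. We also see that $\|y\|_{[n]}\le C_nU$ for each fixed $n$.

Define
\[
R_n:=U+\max_{1\le k\le n}k^{-1}\|\partial\eta\|_{[k]}\,\lambda_k .
\]
The factor $k^{-1}\|\partial\eta\|_{[k]}$ is at most $U$ and tends to $0$ a.s.
Under the assumptions of (ii) we therefore have $R_n/b_n\to0$ a.s.\ and
$R_n/b_n\le CU$, and (ii) follows by dominated convergence.

Let $\cK$ be the set of $F\in H^2$ such that for every $\delta>0$ there is a
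constant $C$ with
\begin{equation}\label{K}
|(Fy)_n|\le\delta\|y\|_{[n]}+CR_n\qquad\text{a.s., for all }n .
\end{equation}
Since $\|y\|_{[n]}\le C_nU$, it is enough to have \eqref{K} for $n$ larger than a
deterministic number. The set $\cK$ is a linear space. It is closed by
\eqref{facts}, and it is invariant under multiplication by $z$ because the
right-hand side of \eqref{K} increases with $n$. It contains $g$, since
$|\eta_n|\le U$. We show that it also contains $w:=\E[a\eta]$ for every bounded
$a$. Then $\cK\supseteq\cJ\ni1$, which is (i).

Let $v:=w/g=\E[ay]$, so that $\|v\|_{[n]}\le C\lambda_n$. Fix $0<p<1$. As $g$ has
no zeros, $\phi:=g^p=e^{p\log g}$ belongs to $H^\infty$. Differentiating
$w\phi y=\eta wg^{p-1}$ gives
\[
\partial(w\phi y)=(\phi\,\partial\eta)\,v+(\phi\,\partial w)\,y
+\frac{p-1}p\,(w\,\partial\phi)\,y .
\]
Since $w\,\partial\phi=\partial(w\phi)-\phi\,\partial w$, this can be written
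\begin{equation}\label{ident}
\partial(w\phi y)=(\phi\,\partial\eta)\,v+Gy,\qquad
G:=\frac1p\,\phi\,\partial w-\frac{1-p}p\,\partial(w\phi).
\end{equation}
The series $G$ is deterministic, and $\|G\|_{[n]}=o(n)$ because $w$ and $w\phi$
lie in $H^2$. Take the $n$th coefficient in \eqref{ident}, divide by $n$, and use
\eqref{facts}:
\[
|(w\phi y)_n|\le Cn^{-1}\|\partial\eta\|_{[n]}\lambda_n
+n^{-1}\|G\|_{[n]}\|y\|_{[n]}\le CR_n+o(1)\|y\|_{[n]} .
\]
Thus $wg^p\in\cK$. As $p\to0$, the functions $wg^p$ stay bounded in $H^2$ and
converge to $w$ pointwise, hence weakly. A closed subspace is weakly closed, so
$w\in\cK$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{SpfT3}

Let $y_k:=m^{-k/2}\psi(k)$, so that $y(z)=\mpsi(\rho z)$, and define $\lambda_n$ as
in Lemma \ref{Lkey}. We first turn an inequality like Lemma \ref{Lkey}(i) into the
Lindeberg condition.

\begin{lem}\label{Lb}
For every characteristic, $b_n\uparrow\sigma$ and \eqref{bn} holds. Moreover,
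there are $\delta_0$ and $C$, depending only on $m$, with the following property.
If $0<\delta\le\delta_0$, $R\ge0$ is a random variable, and a.s.\
$|y_k|\le\delta\|y\|_{[k]}+R$ for all $k\le n$, then
\[
L_\eps\bigl(\psi(n-\cdot)/s_n\bigr)\le
C\eps^{-1}\bigl(\delta^2+b_n^{-2}\E R^2\bigr),\qquad 0<\eps\le1.
\]
\end{lem}

\begin{proof}
For fixed $b$,
\[
Q_n(m^{n/2}b)=\sum_{k\le n}\E\min\bigl(y_k^2/b^2,\,m^{(n-k)/2}|y_k|/b\bigr)
\uparrow\sigma^2/b^2 .
\]
This gives $b_n\uparrow\sigma$ and the upper bound in \eqref{bn}. Put
$x_j:=|y_{n-j}|/b_n$ and $q_j:=\E\min(x_j^2,m^{j/2}x_j)$, so that $\sum_jq_j=1$.
Splitting at $x_j=m^{j/2}$ gives $\E x_j\le q_j^{1/2}+q_j\le2q_j^{1/2}$. Hence
$\lambda_n\le2b_n$, which is the lower bound.

Let $\delta_0:=\frac12\min(1,m^{1/4}-1)$ and $r:=R/b_n$, and put
\[
Q^*:=\sum_j\min(x_j^2,m^{j/2}x_j),\qquad
L^*:=\sum_jm^{j/2}x_j\one\{x_j>\eps m^{j/2}\}.
\]
Then $\E Q^*=1$, and we have to estimate $\E L^*$. We do this pathwise. If
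$L^*>0$, let $J$ be the largest $j$ with $x_j>\eps m^{j/2}$. With
$T_j^2:=\sum_{h\ge j}x_h^2$ we have $T_{J+1}^2\le Q^*$. By hypothesis,
$x_j\le\delta T_j+r\le\delta T_{j+1}+\delta x_j+r$, so
\[
x_j\le D_j:=2\delta T_{j+1}+2r,\qquad
D_{j-1}\le D_j+2\delta x_j\le m^{1/4}D_j .
\]
Thus $x_{J-h}\le m^{h/4}D_J$ for $0\le h\le J$. Also
$\eps m^{J/2}<x_J\le D_J$. Therefore
\[
L^*\le\sum_{h\ge0}m^{(J-h)/2}m^{h/4}D_J\le C\eps^{-1}D_J^2
\le C\eps^{-1}(\delta^2Q^*+r^2).
\]
Take expectations.
\end{proof}

\begin{lem}\label{Lnormal}
If $y(z)=\mpsi(\rho z)$ satisfies the hypotheses of Lemma \ref{Lkey}, then $Y_n$ is
asymptotically normal and $b_n\le e^{C\sqrt n}$.
\end{lem}

\begin{proof}
The bound follows from \eqref{bn} and Lemma \ref{Lkey}. If $\sigma<\infty$, use
Theorem \ref{T1}. Otherwise $b_n\to\infty$ and $\lambda_n\le2b_n$. By
Lemma \ref{Lkey}, we can apply Lemma \ref{Lb} with $R=C_\delta R_n$, and we get
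\[
\limsup_nL_\eps\bigl(\psi(n-\cdot)/s_n\bigr)\le C\delta^2/\eps
\]
for every small $\delta$. Hence (L) holds, and Theorem \ref{T2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In this paragraph, evaluate $\widehat f,\mmu,\widehat\chi,\mXi$ at $\rho z$. By
(B), the first two belong to $H^2$, and the last two are square integrable random
elements of $H^2$. Let $h$ be the outer function with
$|h|=(1+|\widehat f|+|\mmu|)^{-1}$ on the unit circle. Then $h\widehat f$ and
$g:=h(1-\mmu)$ belong to $H^\infty$. By \eqref{mpsi},
\begin{equation}\label{geta}
gy=\eta:=g(\widehat\chi-\widehat f)+h\widehat f\,(\mXi-\mmu),\qquad
\E\|\eta\|^2<\infty .
\end{equation}
If $\Gamma=\emptyset$, then $y$ is analytic in the unit disc, and
Lemma \ref{Lnormal} applies.

Conversely, let $Y_n$ be asymptotically normal. By Theorem \ref{T2},
$\E|\psi(n)|=o(s_n)$ and $s_n^{1/n}\to\sqrt m$. So the series $\mpsi$ converges in
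$L^1$ for $|z|<\rho$, and it has no pole there.

The last statement follows from \eqref{X}, because $1/m$ is a simple root of
$\mmu(z)=1$ and is also a zero of $z^k-m^{-k}$.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{SpfT4}

For $\gamma\in\Gamma$ of order $d$, and $k\in\mathbb Z$, let
\[
\psi_\gamma(k):=-\Res_{z=\gamma}z^{-k-1}\mpsi(z)=\gamma^{-k}p_\gamma(k).
\]
Here $p_\gamma$ is a polynomial whose coefficients are centred, square integrable
functions of one life, and the coefficient of the top degree $d-1$ is not a.s.\
zero. For $k\ge0$, the $\psi_\gamma(k)$ are the Taylor coefficients of the
principal part of $\mpsi$ at $\gamma$. Put
\[
P_\gamma(n):=\sum_i\gamma^{\tau_i}p_{\gamma,i}(n-\tau_i).
\]
Since $m|\gamma|^2<1$, \eqref{S} shows that each coefficient converges in $L^2$,
and that the leading one has positive variance. By \eqref{rep},
\[
Y_n^{[r]}=S\bigl(\psi^{[r]}(n-\cdot)\bigr),\qquad
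\psi^{[r]}:=\psi-\sum_{|\gamma|<r}\psi_\gamma ,
\]
whenever the sum over $\gamma$ is finite. The variables $\psi^{[r]}(k)$ are real,
since the poles come in conjugate pairs. Furthermore,
$\sum_{k<0}m^{-k}\E\psi^{[r]}(k)^2<\infty$. Hence, by \eqref{S}, for fixed $r$ the
individuals born after time $n$ contribute to $Y_n^{[r]}$ a term with variance
$O(m^n)$. We call it the \emph{late part}.

(i) By the residue theorem,
$\psi^{[r]}(k)=\frac1{2\pi\ii}\oint_{|z|=r}z^{-k-1}\mpsi(z)\dd z$ for all
$k\in\mathbb Z$. So $\|\psi^{[r]}(k)\|_{L^2}\le Cr^{-k}$, and \eqref{S} gives
\[
\|Y_n^{[r]}\|_{L^2}^2\le Cr^{-2n}\sum_j(mr^2)^j\le Cr^{-2n}.
\]
Apply this with a slightly larger $r$, and use the Borel--Cantelli lemma.

(ii) Let $\sigma_*^2:=\sum_{k\in\mathbb Z}m^{-k}\E\psi^{[\rho]}(k)^2$. This is
positive, because a non-zero exponential polynomial cannot vanish for all $k<0$.
If $\sigma_*<\infty$, use Lemma \ref{Lclt}(ii). Otherwise consider the centred
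characteristic $(\psi^{[\rho]}(k))_{k\ge0}$, which \eqref{psi} leaves unchanged.
Its generating function at $\rho z$ is $y$ minus all its principal parts, and so is
analytic in the unit disc. The function $g$ in \eqref{geta} vanishes at each pole
of $y$ to at least the order of the pole. Hence the hypotheses of Lemma \ref{Lkey}
hold, and Lemma \ref{Lnormal} and Theorem \ref{T2} apply. Here $b_n\to\infty$, so
the late part is negligible.

(iii) Let $\varrho_1<\varrho_2<\cdots$ be the distinct moduli of the poles of $y$;
they tend to $1$. Let $A_l$ be the finite Blaschke product whose zeros are the poles
of modulus $\varrho_l$, with their orders, normalized by $A_l(0)>0$. The zeros of
$g$ satisfy the Blaschke condition, so $A_l(0)\to1$ and
\[
\delta_l:=\|1-A_l\|=(2-2A_l(0))^{1/2}\to0 .
\]
Let $y^l$ be $y$ minus its principal parts at the poles of modulus less than
$\varrho_l$. It corresponds to the centred characteristic
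$(\psi^{[\rho\varrho_l]}(k))_{k\ge0}$, whose normalizing constants we denote by
$s_n^l=m^{n/2}b_n^l$. By \eqref{facts},
\[
|y_k^l|\le\delta_l\|y^l\|_{[k]}+R^l_n\quad(k\le n),\qquad
R^l_n:=\sum_{k\le n}|(A_ly^l)_k| .
\]
Fix $l$. Since $A_ly^l$ is analytic in a disc of radius larger than $\varrho_l$, we
have $\|R^l_n\|_{L^2}=o(\varrho_l^{-n})$. On the other hand, for some bounded $a$
the function $\E[ay^l]$ has a pole of modulus $\varrho_l$. Its coefficients are
then
\[
k^d\varrho_l^{-k}\Bigl(\sum_{h=1}^qc_hw_h^k+o(1)\Bigr)
\]
for some $d\ge0$, non-zero $c_h$ and distinct unimodular $w_h$. By Vandermonde's
determinant, the sum is bounded away from $0$ for at least one of any $q$
consecutive $k$. So \eqref{bn} gives $b_n^l\ge c_l\varrho_l^{-n}$ for large $n$.

For every large $l$, Lemma \ref{Lb} with $\eps=\delta=\delta_l$ now gives an $n_l$
such that the following holds for $n\ge n_l$. The array
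$\one\{j\le n\}\psi^{[\rho\varrho_l]}(n-j)/s_n^l$ has $Q=1$ and
$L_{\delta_l}\le2C\delta_l$, with $C$ independent of $l$, and the late part divided
by $s_n^l$ has variance at most $1/l$. Choose the $n_l$ strictly increasing, and put
$r_n:=\rho\varrho_l$ and $t_n:=s_n^l$ for $n_l\le n<n_{l+1}$.
Lemma \ref{Lclt}(i) completes the proof. \qed

\section{The non-lattice case}\label{Snon}

Now let $\Xi$ be a point process on $[0,\infty)$ with intensity $\mu$, let $\chi$ be
a c\`adl\`ag characteristic vanishing on $(-\infty,0)$, and let hats denote Laplace
transforms. We assume the following.
\begin{itemize}
\item[(C1)] $\mmu(\alpha)=1$ for some $\alpha>0$, and the singular part of
$\nu(\mathrm dt):=e^{-\alpha t/2}\mu(\mathrm dt)$ has mass less than $1$.
\item[(C2)] $\E\mXi(\alpha/2)^2<\infty$.
\item[(C3)] $\sum_ke^{-\alpha k}\E\sup_{k\le t\le k+1}\chi(t)^2<\infty$.
\end{itemize}
Define $Y_t$, $M$ and $f$ as before, and let $\psi:=\chi+M*\Xi-M$. Then \eqref{rep}
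holds, and \eqref{mpsi} defines a meromorphic function in $\Re z>\alpha/2$. Put
$\beta:=-\mmu'(\alpha)$ and
\[
W:=\beta^{-1}\Bigl(1+\sum_ie^{-\alpha\tau_i}\bigl(\mXi_i(\alpha)-1\bigr)\Bigr).
\]
Thus $\beta W$ is the limit of Nerman's martingale.

\begin{thm}\label{T5}
Assume \textup{(C1)--(C3)}, and that $\mpsi\not\equiv0$ has finitely many poles
$\gamma$ in the open half-plane $\Re z>\alpha/2$. Then there are random polynomials
$P_\gamma$ and constants $s_t>0$ such that, as $t\to\infty$,
\[
\frac1{s_t}\Bigl(Y_t-\E Y_t-\sum_\gamma P_\gamma(t)e^{\gamma t}\Bigr)
\to\sqrt W\cN\qquad\text{stably}.
\]
\end{thm}

In contrast to \cite{IKM,KKM}, $\mmu$ need not be finite to the left of the critical
line, and the roots on that line are arbitrary.

\begin{proof}
\emph{Step 1: the central limit theorem for arrays.} The mass of $\nu$ is at least
$1$, so the probability measure $e^{-\alpha t}\mu(\mathrm dt)$ has an absolutely
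continuous part. By Stone's decomposition \cite{Stone}, its renewal measure $\sU$ is
the sum of a finite measure and a measure with a bounded density tending to
$1/\beta$. The birth times have intensity $e^{\alpha s}\sU(\mathrm ds)$. For an
array $\zeta(s)$, $s\ge0$, put $q(s):=e^{\alpha s}\E\Phi(\zeta(s))$, and let
$\|q\|_1$ and $\|q\|_\infty$ be its integral and its supremum. Then \eqref{S} holds
with $\|q\|_1+\|q\|_\infty$ in place of $Q$, and $e^{\alpha s}\sU(\mathrm ds)$ in
place of $u_j$.

Let $h_t$ be functions with $\|h_t\|_1+\|h_t\|_\infty\le C$ that tend to $0$ locally
uniformly. We claim that
\begin{equation}\label{lln2}
\sum_ie^{-\alpha\tau_i}h_t(\tau_i)-W\int_0^\infty h_t\to0\qquad\text{in }L^1 .
\end{equation}
By truncation we may assume that each $h_t$ has bounded support. Let
$H_t(s):=\int h_t(s+v)\,\sU(\mathrm dv)$ and $H_t^0:=H_t-\beta^{-1}\int h_t$. By
Stone's decomposition, $H_t^0$ is uniformly bounded and tends to $0$ pointwise.
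Since $h_t(s)=H_t(s)-\int H_t(s+v)e^{-\alpha v}\mu(\mathrm dv)$, the cancellation
that gave \eqref{rep} shows that the left-hand side of \eqref{lln2} equals
\[
H_t^0(0)+\sum_ie^{-\alpha\tau_i}\int H_t^0(\tau_i+v)e^{-\alpha v}
(\Xi_i-\mu)(\mathrm dv).
\]
This tends to $0$ in $L^2$ by \eqref{S} and dominated convergence, because
$\E\mXi(\alpha)^2<\infty$ and $\int e^{-\alpha s}\sU(\mathrm ds)<\infty$.

Use \eqref{lln2}, with $h_t(s)=e^{\alpha s}(\E e^{\ii\theta\zeta_t(s)}-1)$, in place
of \eqref{lln}. The proofs of Lemmas \ref{Lacc} and \ref{Lclt}(i) then go through
with $\int e^{\alpha s}\,\mathrm ds$ in place of $\sum_jm^j$. Thus
$S(\zeta_t)\to\sigma\sqrt W\cN$ stably, provided that
\begin{equation}\label{cond}
\begin{gathered}
\|q_t\|_\infty\le C,\qquad q_t\to0\text{ locally uniformly},\\
\|q_t\|_1\to\sigma^2,\qquad L_\eps(\zeta_t)\to0\text{ for all }\eps>0 .
\end{gathered}
\end{equation}

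\emph{Step 2: removing the poles.} For $t\in\mathbb R$, put
$\psi_\gamma(t):=\Res_{z=\gamma}e^{zt}\mpsi(z)$. As in Section \ref{SpfT4},
$S(\psi_\gamma(t-\cdot))=P_\gamma(t)e^{\gamma t}$ for a random polynomial
$P_\gamma$. Write
\[
e^{-\alpha t/2}\Bigl(\psi(t)-\sum_\gamma\psi_\gamma(t)\Bigr)=y(t)+y_-(t),
\]
where $y$ vanishes for $t<0$ and $y_-$ for $t\ge0$. The function $y_-$ decays
exponentially at $-\infty$, so the late part has variance $O(e^{\alpha t})$. Since
$(1-\mmu)\mpsi$ is analytic, $\psi_\gamma=\psi_\gamma*\mu$. Hence, for $t\ge0$,
\begin{equation}\label{volt}
y=\eta+\nu*y,\qquad
\eta:=e^{-\alpha t/2}\bigl((\chi-f)-(\chi-f)*\mu+f*(\Xi-\mu)\bigr)+\nu*y_- .
\end{equation}
By (C2) and (C3), $\eta(t)\to0$ a.s., and both $\eta^*:=\sup|\eta|$ and
$U:=(\int_0^\infty\eta^2)^{1/2}$ are square integrable. The transform
$\widehat y=\widehat\eta/g$, where $g:=1-\widehat\nu$ is bounded, is a translate of
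$\mpsi$ minus its principal parts. It is therefore analytic in $\Re z>0$. By (C1) we
can write $\nu=\nu_1+\nu_2$ with $\nu_1,\nu_2\ge0$, where $\nu_1$ has a square
integrable density and $\nu_2$ has mass less than $1$.

\emph{Step 3: finite variance.} Suppose that
$\sigma^2:=\int\E(y+y_-)^2<\infty$; it is positive because $\mpsi\not\equiv0$. The
function $p(t):=\|y(t)\|_{L^2}$ is locally bounded and square integrable, and
\[
p(t)\le\|\eta(t)\|_{L^2}+\nu_1*p(t)+\nu_2*p(t).
\]
The first two terms are bounded and tend to $0$. Since $\nu_2$ has mass less than
$1$, the same holds for $p$. For $\zeta_t(s):=e^{-\alpha s/2}(y+y_-)(t-s)$ this
gives the first line of \eqref{cond}. The second line follows as in
Lemma \ref{Lclt}(ii). So we may take $s_t=\sigma e^{\alpha t/2}$.

\emph{Step 4: the analogue of Lemma \ref{Lkey}.} Identify $L^2(0,\infty)$ with $H^2$
of the right half-plane. Let $\|F\|_{[t]}$ be the norm in $L^2(0,t)$, let
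$(\partial F)(t):=tF(t)$, and let $\lambda_t$ be the $L^2(0,t)$ norm of
$s\mapsto\E|y(s)|$. Products of transforms are now convolutions, \eqref{facts}
remains true, and $\partial$ is the derivation $-\mathrm d/\mathrm dz$. By Lax's
theorem \cite{Lax}, a non-zero closed subspace invariant under right translations is
$IH^2$ with $I$ inner.

Let $\cJ$ be generated by $gH^2$ and the functions $\E[a\eta]$, and divide $g$ and
$\eta$ by its inner function; as before, $g$ then has no zeros. Using the divided
$\eta$, put $R_t:=U+\sup_{0<s\le t}s^{-1}\|\partial\eta\|_{[s]}\lambda_s$. Then
Lemma \ref{Lkey}(ii) holds with the same proof. Let $\cK$ be the set of $F$ such
that, for each $\delta>0$, a.s.
\[
|F*y(t)|\le\delta\|y\|_{[t]}+C_\delta R_t\qquad\text{for all }t\ge0 .
\]
Bounded $t$ cause no difficulty, since \eqref{volt} gives $\|y\|_{[t]}\le C_tU$. The
space $\cK$ is closed and translation invariant, and it contains $gH^2$ by the
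Cauchy--Schwarz inequality. The identity \eqref{ident} holds for transforms when
$\Re z$ is large. It then holds for every $t$, because convolutions of locally square
integrable functions are continuous. As before it gives $\E[a\eta]\in\cK$, so
$\cK=H^2$.

In particular, the density of $\nu_1$ belongs to $\cK$. Take suprema over $[0,t]$ in
\eqref{volt}, and move the term with $\nu_2$ to the left. We obtain, for every
$\delta>0$,
\begin{equation}\label{sup}
|y(t)|\le\delta\|y\|_{[t]}+C_\delta(R_t+\eta^*),\qquad t\ge0 .
\end{equation}

\emph{Step 5: infinite variance.} Let $\int\E y^2=\infty$. For $0\le s\le t$ put
$\zeta_t(s):=e^{-\alpha s/2}y(t-s)/b_t$ and $x_s:=|y(t-s)|/b_t$, so that
$q_t(s)=\E\min(x_s^2,e^{\alpha s/2}x_s)$. Choose $b_t$ such that
$\|q_t\|_1+\|q_t\|_\infty=1$. As in Lemma \ref{Lb}, $b_t\to\infty$ and
$\lambda_t\le2b_t$. Hence the late part is negligible, and
$r:=C_\delta(R_t+\eta^*)/b_t\to0$ in $L^2$.

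Fix $\eps\le1$ and $\delta^2\le\alpha/4$. Put
\[
Q^*:=\int_0^t\min(x_s^2,e^{\alpha s/2}x_s)\dd s,\qquad
D^2:=2(\delta^2Q^*+r^2).
\]
By \eqref{sup}, $x_s^2\le2\delta^2\int_s^tx_v^2\dd v+2r^2$. If
$x_s\le\eps e^{\alpha s/2}$ for all $s$, this gives $x_s\le D$ for all $s$.
Otherwise let $J$ be the supremum of the $s$ with $x_s>\eps e^{\alpha s/2}$. Then
$\int_J^tx_v^2\dd v\le Q^*$. So $x_s\le D$ for $s\ge J$, and by Gronwall's inequality
$x_s\le De^{\delta^2(J-s)}$ for $s\le J$. The latter bound forces
$\eps e^{\alpha J/2}\le D$, and thus
\[
e^{\alpha s/2}x_s\le\eps^{-1}D^2e^{-\alpha(J-s)/4},\qquad s\le J .
\]
In both cases we take expectations and find
$\|q_t\|_\infty+L_\eps(\zeta_t)\le C\eps^{-1}\E D^2$. Here
$\limsup_t\E D^2\le2\delta^2$, and $\delta$ is arbitrary. So \eqref{cond} holds with
$\sigma=1$, and we may take $s_t=e^{\alpha t/2}b_t$.
\end{proof}

\end{document}
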